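\documentclass[a4paper, british]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amssymb, mathrsfs, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setnot}[thm]{Setting and Notation}

\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*)}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\tr}{tr}

\title{Entire curves in non-Kähler manifolds with many one-forms}
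\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By the Bloch-Ochiai theorem, a compact Kähler manifold with more independent
  holomorphic one-forms than its dimension has no Zariski dense entire curve.
  We show that this is false for compact complex manifolds in general: there are
  simply connected threefolds that carry arbitrarily many holomorphic one-forms
  and are dominated by $\bC^3$.  We also prove that the theorem does hold
  without any Kähler assumption if the forms span the cotangent space at one
  point, or if the algebraic codimension is at most one.  Our examples miss each
  of these two conditions by exactly one.

  The examples are built from a lattice of solutions of a hypergeometric
  equation.  The positive results rest on the fact that the fibres of an
  algebraic reduction have constant volume with respect to any holomorphic form.
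\end{abstract}

\maketitle
\tableofcontents

\section{The Bloch-Ochiai theorem beyond Kähler manifolds}

\subsection{One-forms and entire curves}

Holomorphic one-forms are the oldest known obstruction to the existence of dense
entire curves in higher dimension.  Write $h^{1,0}(X) := \dim H^0(X,
\Omega^1_X)$.  The following result goes back to Bloch \cite{Blo26}.  Its proof
was completed in work of Ochiai, Kawamata and Green-Griffiths, \cite{Och77,
Kaw80, GG80}.

\begin{thm}[Bloch-Ochiai]\label{thm:BO}
  If $X$ is a projective manifold with $h^{1,0}(X) > \dim X$, then $X$ has no
  Zariski dense entire curve. \qed
\end{thm}

\begin{reminder}[Zariski density]
  A holomorphic map from $\bC$ to a compact complex manifold $X$ is
  \emph{Zariski dense} if no proper closed analytic subset of $X$ contains its
  image.
\end{reminder}

Both the hypothesis and the conclusion of Theorem~\ref{thm:BO} make sense on
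every compact complex manifold.  Noguchi and Winkelmann proved the theorem for
compact Kähler manifolds, \cite{NW02}.  Parallelizable manifolds and their
subvarieties, which need not be Kähler, were studied by Huckleberry and
Winkelmann, \cite{HW93, Win98}.  As far as we know, the general case has remained
undecided.  The non-Kähler examples known to us in this circle of questions
concern curves that omit hypersurfaces, cf.~\cite{NW02}.

The classical proofs integrate the forms to obtain a map to a torus.  This step
is not available in general, because holomorphic one-forms on a compact manifold
of dimension three or more need not be closed.

\subsection{A counterexample}

Our first result decides the question in the negative.

\begin{thm}[Failure of the Bloch-Ochiai theorem]\label{thm:ex}
  For every integer $m \geq 4$, there is a compact complex threefold $X$ with
  the following properties.
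  \begin{enumerate}
    \item\label{il:ex-1} We have $h^{1,0}(X) \geq m$.

    \item\label{il:ex-2} There is a dominant meromorphic map $\bC^3
    \dashrightarrow X$, and there is an entire curve $\bC \to X$ whose image is
    dense in the Euclidean topology.

    \item\label{il:ex-3} The manifold $X$ is simply connected.

    \item\label{il:ex-4} At a general point, the holomorphic one-forms span a
    hyperplane of the cotangent space.  The algebraic dimension of $X$ is one.
  \end{enumerate}
\end{thm}

\begin{rem}[Higher dimensions]
  Taking products with projective spaces, we obtain simply connected examples in
  every dimension $n \geq 3$.  In these dimensions, no lower bound for
  $h^{1,0}$, however large, forces entire curves to degenerate.
\end{rem}

\subsection{Where the theorem remains true}

Our second result shows that the two numbers in \ref{il:ex-4} are as large as
they can be.  As usual, the \emph{algebraic dimension} $a(X)$ is the
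transcendence degree of the field $\sM(X)$ of meromorphic functions.

\begin{thm}[Non-Kähler Bloch-Ochiai theorem, see Proposition~\ref{prop:forms}]\label{thm:pos}
  Let $X$ be a compact complex manifold that satisfies at least one of the
  following conditions.
  \begin{enumerate}
    \item\label{il:pos-1} The holomorphic one-forms span the cotangent space at
    some point.

    \item\label{il:pos-2} We have $a(X) \geq \dim X - 1$.

    \item\label{il:pos-3} All holomorphic one-forms are closed.
  \end{enumerate}
  If $h^{1,0}(X) > \dim X$, then $X$ has no Zariski dense entire curve.
\end{thm}

\begin{rem}[The three cases]
  The main cases are \ref{il:pos-1} and \ref{il:pos-2}, where the forms need not
  be closed.  Case~\ref{il:pos-3} is elementary and may well be known to
  experts.  It covers all compact surfaces, so the dimension in
  Theorem~\ref{thm:ex} is the smallest possible.
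\end{rem}

\begin{rem}[Optimality]
  Let $X$ be as in Theorem~\ref{thm:ex} and let $A$ be an Abelian variety of
  dimension $n-3$.  The product $X \times A$ has a dense entire curve and more
  than $n$ independent one-forms.  These forms span a hyperplane at the general
  point, and the algebraic dimension is $n-2$.  Conditions~\ref{il:pos-1} and
  \ref{il:pos-2} are therefore sharp in every dimension $n \geq 3$.
\end{rem}

\subsection{Perspective: special manifolds}

Campana proved that a compact Kähler manifold dominated by affine space is
special, \cite{Cam04}.  This means that it has no Bogomolov sheaf, that is, no
rank-one subsheaf of $\Omega^p_X$ of Kodaira dimension $p > 0$.  Special
manifolds have irregularity at most equal to their dimension; see \cite{KRT26}
for a recent extension of this bound.

None of this survives for the threefolds of Theorem~\ref{thm:ex}.  We will see in
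Claim~\ref{claim:forms} that they carry $m-1$ linearly independent one-forms that
are pointwise proportional.  These forms generate a Bogomolov sheaf.  On a Kähler
manifold, the Castelnuovo-de Franchis theorem would produce a fibration onto a
curve of genus at least $m-1$.  Here, the ratios of the forms define a fibration
onto $\bP^1$ that has local sections everywhere.

\subsection{Acknowledgements}

We use the algebraic reduction as developed in Ueno's book \cite{Uen75}.  Ratios
of one-forms are a classical source of meromorphic functions, which underlies the
Gauss maps of \cite{Uen75, HW93}.  Non-Kähler families of complex tori go back to
Blanchard, \cite{Bla56}.  Our monodromy group belongs to the classical
hypergeometric groups, whose integral structures are treated in \cite{DM86}.  The
form of Construction~\ref{cons:theta} is modelled on the twisted one-form carried
by families of Griffiths intermediate Jacobians, cf.~\cite{DoM96}.

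\subsection{Global conventions}

Manifolds are connected.  The words ``general'' and ``Zariski open'' refer to
closed analytic subsets.  We use resolution of singularities and two standard
facts without further comment.  Holomorphic forms on compact manifolds are
invariant under bimeromorphic maps.  A holomorphic map from a connected Riemann
surface lifts along a proper modification, provided that its image meets the open
set over which the modification is an isomorphism.

\section{Fibre volumes of the algebraic reduction}

The proof of Theorem~\ref{thm:pos} compares $X$ with the base of its algebraic
reduction.  This section provides the two tools needed for the comparison.

\begin{setnot}[Algebraic reduction]\label{set:red}
  Let $X$ be a compact complex manifold of dimension $n$.  Let $\pi : X \to B$
  be a surjective holomorphic map with connected fibres onto a projective
  manifold, such that
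  \begin{equation}\label{eq:red}
    \sM(X) = \pi^* \sM(B).
  \end{equation}
  Every compact complex manifold admits such a map after a modification,
  \cite[\S 3]{Uen75}.  Set $a := \dim B$ and $k := n-a$.  Write $B^\circ
  \subseteq B$ for the set of regular values of $\pi$, and $F_b$ for the fibre
  over $b$.  Fix a transcendence basis $b_1, \dots, b_a$ of $\sM(B)$.  We
  identify functions on $B$ with their pull-backs to $X$.
\end{setnot}

\subsection{Constancy of the volume}

\begin{lem}[Fibre integrals in codimension one]\label{lem:cont}
  In Setting~\ref{set:red}, there is an analytic subset $Z \subset B \setminus
  B^\circ$, of codimension at least two in $B$, with the following property.  For
  every continuous $(k,k)$-form $\alpha$ on $X$, the function $b \mapsto
  \int_{F_b} \alpha$ extends continuously from $B^\circ$ to $B \setminus Z$.
\end{lem}
\begin{proof}
  Let $Z$ be the set of points whose fibre has dimension greater than $k$.  This
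  set is analytic by Remmert's theorems.  If it is not empty, then
  \[
    \dim Z + k + 1 \leq \dim \pi^{-1}(Z) \leq n-1,
  \]
  so that $\dim Z \leq a-2$.  Over $B \setminus Z$, the map $\pi$ is a proper map
  between manifolds whose fibres have pure dimension $k$.  For such a map, the
  integral of a continuous $(k,k)$-form over the fibres, counted with
  multiplicities, depends continuously on the base point, \cite{Sto67, Kin71}.
\end{proof}

\begin{prop}[Constancy of the volume]\label{prop:vol}
  In Setting~\ref{set:red}, assume that $k > 0$.  If $\Theta \in H^0(X,
  \Omega^k_X)$ is any form, closed or not, then the function
  \[
    V_\Theta : B^\circ \to [0, \infty), \qquad
    b \mapsto \int_{F_b} i^{k^2} \, \Theta \wedge \overline{\Theta}
  \]
  is constant.
\end{prop}
\begin{proof}
  We may assume that $a > 0$ and that $V_\Theta$ is not identically zero.  Then
  \[
    \Psi := db_1 \wedge \dots \wedge db_a \wedge \Theta
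  \]
  is a non-zero meromorphic $n$-form on $X$.  The quotient of any meromorphic
  $n$-form by $\Psi$ is a meromorphic function.  By \eqref{eq:red}, there are
  therefore functions $e_1, \dots, e_a \in \sM(B)$ with
  \begin{equation}\label{eq:ej}
    db_1 \wedge \dots \wedge \widehat{db_j} \wedge \dots \wedge db_a \wedge d\Theta
    = (-1)^{a-j} \, e_j \cdot \Psi.
  \end{equation}
  Set $\eta := \sum e_j \, db_j$.  Choose a dense, Zariski open set $B' \subseteq
  B^\circ$ on which the $b_j$ are local coordinates and the $e_j$ are
  holomorphic.  The divisor of $\Psi$ has dimension $n-1$ or is empty.  After
  shrinking $B'$, we may thus assume that it contains no fibre over $B'$.  Then
  $V_\Theta$ is smooth and positive on $B'$.

  Near a point of $\pi^{-1}(B')$, extend the $b_j$ to a coordinate system by
  functions $x_1, \dots, x_k$, and write $dx := dx_1 \wedge \dots \wedge dx_k$.
  Let $I$ be the ideal generated by $db_1, \dots, db_a$ in the algebra of
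  holomorphic forms.  Every $(k+1)$-form lies in $I$, so we can write
  \[
    \Theta \equiv \varphi \, dx \mod I
    \qquad\text{and}\qquad
    d\Theta \equiv \sum\nolimits_j \psi_j \, db_j \wedge dx \mod I^2.
  \]
  Equation~\eqref{eq:ej} says that $\psi_j = e_j \varphi$.  In other words,
  \begin{equation}\label{eq:dTheta}
    d\Theta \equiv \pi^* \eta \wedge \Theta \mod I^2.
  \end{equation}
  Over $B'$, the map $\pi$ is a proper submersion, so integration over the fibres
  commutes with $\partial$.  It also annihilates every $(2k+1)$-form that is
  locally a sum of multiples of the $db_j \wedge db_l$: after contraction with
  one vector field, such a form still restricts to zero on the fibres.  Using
  \eqref{eq:dTheta}, we find that
  \[
    \partial V_\Theta
    = \pi_* \bigl( i^{k^2} \, d\Theta \wedge \overline{\Theta} \bigr)
    = \pi_* \bigl( \pi^* \eta \wedge i^{k^2} \, \Theta \wedge \overline{\Theta} \bigr)
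    = V_\Theta \cdot \eta.
  \]
  As $\eta$ is holomorphic on $B'$, the function $\log V_\Theta$ is pluriharmonic
  there.

  By Lemma~\ref{lem:cont}, this function is bounded from above near every point
  of $B \setminus Z$.  It therefore extends to a plurisubharmonic function on $B
  \setminus Z$.  Plurisubharmonic functions extend across analytic sets of
  codimension at least two, \cite{GR56}.  We obtain a plurisubharmonic function
  on the compact manifold $B$, which must be constant.  So $V_\Theta$ is constant
  on $B'$, and by continuity on $B^\circ$.
\end{proof}

\subsection{Descent of one-forms}

The following lemma is standard.  We include the short argument.

\begin{lem}[Descent of regularity]\label{lem:descent}
  In Setting~\ref{set:red}, let $\beta$ be a meromorphic one-form on $B$.  If
  $\pi^* \beta$ is holomorphic, then so is $\beta$.
\end{lem}
\begin{proof}
  Suppose that $\beta$ has a pole along a prime divisor.  In coordinates centred
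  at a general point of this divisor, write $\beta = z_1^{-l} \sum c_j \, dz_j$,
  where $l > 0$ and where the $c_j$ are holomorphic and not all zero at the
  origin.  Choose a vector $v$ with $v_1 \neq 0$ and $\sum c_j(0) v_j \neq 0$.
  The restriction of $\beta$ to a small disc $\Delta$ in the line $\bC \cdot v$
  then has a pole at the origin.

  As $\pi$ is proper and surjective, there is a holomorphic disc in
  $\pi^{-1}(\Delta)$, centred over the origin, that is not contained in a fibre.
  The induced map to $\Delta$ has some finite order $e \geq 1$ at the centre.
  The pull-back of $\beta$ to this disc has a pole of order $e(l-1)+1 > 0$.  This
  is impossible if $\pi^* \beta$ is holomorphic.
\end{proof}

\section{Degeneracy of entire curves, proof of Theorem~\ref*{thm:pos}}

We deduce Theorem~\ref{thm:pos} from a more precise statement.  It says that any
surplus of one-forms on $X$ comes from the projective manifold $B$.

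\begin{prop}[One-forms and the algebraic reduction]\label{prop:forms}
  In Setting~\ref{set:red}, let $r$ be the generic rank of the evaluation map
  $H^0(X, \Omega^1_X) \otimes \sO_X \to \Omega^1_{X/B}$.  Assume that $r = 0$,
  that $r = k$, or that all holomorphic one-forms on $X$ are closed.  Then
  \[
    h^{1,0}(X) = h^{1,0}(B) + r.
  \]
  In particular, $h^{1,0}(X) - \dim X \leq h^{1,0}(B) - \dim B$.
\end{prop}
\begin{proof}
  Choose $\omega_1, \dots, \omega_r \in H^0(X, \Omega^1_X)$ whose images in
  $\Omega^1_{X/B}$ are independent at the general point.  Let $\omega$ be any
  holomorphic one-form on $X$.  At the general point, $\omega$ is a unique linear
  combination of the $\omega_i$ and the $db_j$.  By Cramer's rule, the
  coefficients are meromorphic functions on $X$.  Equation~\eqref{eq:red}
  therefore gives
  \begin{equation}\label{eq:dec}
    \omega = \sum_{i=1}^r g_i \cdot \omega_i + \pi^* \beta,
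  \end{equation}
  where $g_i \in \sM(B)$ and where $\beta$ is a meromorphic one-form on $B$.

  We claim that the $g_i$ are constant.  There is nothing to show if $r = 0$.

  Suppose that $r = k > 0$.  Set $\Theta := \omega_1 \wedge \dots \wedge
  \omega_k$, and let $\Theta_i$ be the form obtained by replacing the factor
  $\omega_i$ with $\omega$.  For general $b$, Equation~\eqref{eq:dec} shows that
  $\Theta_i$ and $g_i(b) \cdot \Theta$ have the same restriction to $F_b$.  Hence
  \[
    V_{\Theta_i} = |g_i|^2 \cdot V_\Theta.
  \]
  Both volumes are constant by Proposition~\ref{prop:vol}, and $V_\Theta$ is
  positive.  So $g_i$ has constant modulus and is constant.

  Suppose finally that all holomorphic one-forms are closed.  Choose a small ball
  $U \subseteq B^\circ$ on which $\beta$ and the $g_i$ are holomorphic, and such
  that the restrictions of $\omega_1, \dots, \omega_r$ to every fibre over $U$
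  are linearly independent.  Fix $c \in U$.  The closed form $\omega - \sum
  g_i(c) \, \omega_i$ restricts to zero on $F_c$.  By Ehresmann's theorem, its
  periods vanish on every fibre $F_b$ with $b \in U$.  Its restriction to the
  compact manifold $F_b$ is then the differential of a holomorphic function, and
  hence zero.  It follows that $g_i(b) = g_i(c)$.  The claim is shown.

  Since the $g_i$ are constant, $\pi^* \beta$ is holomorphic.  By
  Lemma~\ref{lem:descent}, so is $\beta$.  We conclude that
  \begin{equation}\label{eq:sum}
    H^0(X, \Omega^1_X) = \langle \omega_1, \dots, \omega_r \rangle_{\bC} \oplus \pi^* H^0(B, \Omega^1_B).
  \end{equation}
  The inequality follows because $r \leq k = \dim X - \dim B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
  The assumptions are invariant under modifications, and Zariski dense entire
  curves lift to modifications.  We may therefore work in Setting~\ref{set:red}.
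  Condition~\ref{il:pos-1} implies that $r = k$.  Condition~\ref{il:pos-2} says
  that $k \leq 1$, so that $r = 0$ or $r = k$.  Proposition~\ref{prop:forms} thus
  applies in all three cases and gives $h^{1,0}(B) > \dim B$.  If $f : \bC \to X$
  were Zariski dense, then so would be $\pi \circ f$, in contradiction to
  Theorem~\ref{thm:BO}.
\end{proof}

Under Condition~\ref{il:pos-1}, we can also identify the base.

\begin{cor}[The base is Abelian]
  In Setting~\ref{set:red}, assume that \ref{il:pos-1} holds and that $X$ has a
  Zariski dense entire curve.  Then $h^{1,0}(X) = \dim X$, and $B$ is birational
  to an Abelian variety.
\end{cor}
\begin{proof}
  By \eqref{eq:sum}, the one-forms on $B$ span its general cotangent space.
  Since $B$ has a Zariski dense entire curve, Theorem~\ref{thm:BO} gives
  $h^{1,0}(B) = \dim B$, and hence $h^{1,0}(X) = \dim X$.  The Albanese map of
  $B$ is then surjective and generically finite.  A normal variety of positive
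  Kodaira dimension with a finite map onto an Abelian variety has no Zariski
  dense entire curve, \cite{NWY07}.  Applied to the Stein factorization, this
  gives $\kappa(B) = 0$.  A projective manifold with $\kappa = 0$ and $h^{1,0} =
  \dim$ is birational to an Abelian variety, \cite{Kaw81}.
\end{proof}

\section{A torus bundle attached to a hypergeometric equation}

We now turn to the examples.  This section constructs a bundle of tori over a
punctured line, together with a tautological one-form.

\subsection{A lattice of solutions}

\begin{setnot}[The differential equation]\label{set:hyp}
  Set $\zeta := e^{2\pi i/6}$.  Note that $\zeta - 1 = \zeta^2$ is a unit of
  $\bZ[\zeta]$.  Consider the Gauss hypergeometric equation with parameters
  $(\frac16, \frac12; \frac56)$,
  \begin{equation}\label{eq:hyp}
    s(1-s) \, y'' + \Bigl( \frac56 - \frac53 s \Bigr) y' - \frac1{12} \, y = 0.
  \end{equation}
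  Its local exponents are
  \begin{equation}\label{eq:exp}
    0, \tfrac16 \text{ at } s = 0, \qquad
    0, \tfrac16 \text{ at } s = 1, \qquad
    \tfrac16, \tfrac12 \text{ at } s = \infty.
  \end{equation}
  None of the three exponent differences is an integer.  At each singular point,
  there is thus a basis of two solutions of the form $\tau^e \varphi(\tau)$.
  Here $\tau$ is a local coordinate, $e$ runs through the two exponents, and
  $\varphi$ is holomorphic with $\varphi(0) = 1$.  Let $S \cong \bC^2$ be the
  space of germs of solutions at $s = \frac12$.  Let $\gamma_0, \gamma_1 \in
  \operatorname{GL}(S)$ be the monodromies along the standard counterclockwise
  loops around $0$ and $1$.
\end{setnot}

\begin{lem}[Integrality of the monodromy]\label{lem:lattice}
  There is a basis $v_0, v_1$ of $S$ such that
  \[
    \gamma_0 v_0 = \zeta v_0, \qquad
    \gamma_0 v_1 = v_0 + v_1, \qquad
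    \gamma_1 v_0 = v_0 - 3\zeta v_1, \qquad
    \gamma_1 v_1 = \zeta v_1.
  \]
  In particular, the lattice $\Lambda := \bZ[\zeta] \cdot v_0 \oplus \bZ[\zeta]
  \cdot v_1$ is invariant under the monodromy group.
\end{lem}
\begin{proof}
  By \eqref{eq:exp}, each $\gamma_j$ has eigenvalues $1$ and $\zeta$.  We can
  thus write $\gamma_j(x) = x + \ell_j(x) \, v_j$, with a vector $v_j$ and a
  linear form $\ell_j$ satisfying $\ell_j(v_j) = \zeta - 1$.  The product
  $\gamma_0 \gamma_1$ is conjugate to the monodromy along a large
  counterclockwise circle, so its eigenvalues are $\zeta^{-1}$ and $-1$.
  Comparing traces, we find
  \[
    -\zeta = \zeta^{-1} - 1 = \tr (\gamma_0 \gamma_1) = 2\zeta + \ell_0(v_1) \, \ell_1(v_0).
  \]
  Hence $\ell_0(v_1) \, \ell_1(v_0) = -3\zeta$.  If $v_0$ and $v_1$ were
  proportional, this product would equal $(\zeta-1)^2$, which has modulus one.
  So they form a basis.  Rescale $v_0$ and $\ell_0$ by reciprocal factors to
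  achieve $\ell_0(v_1) = 1$.  The formulas follow.  Both matrices have entries in
  $\bZ[\zeta]$ and determinant $\zeta$, so they preserve $\Lambda$.
\end{proof}

\subsection{Base change}

\begin{setnot}[The pulled-back local system]\label{set:pull}
  Fix an integer $m \geq 4$, substitute $s = t^{6m}$, and let $\Sigma \subset
  \bP^1$ be the set of $6m$-th roots of unity.  The solutions of \eqref{eq:hyp}
  become multivalued functions of $t$.  By \eqref{eq:exp}, they have the
  following local bases.
  \begin{enumerate}
    \item\label{il:zero} On the disc $|t| < 1$, there is a basis of
    single-valued, holomorphic functions $P_1 = 1 + O(t^{6m})$ and $P_2 =
    O(t^m)$.

    \item\label{il:inf} Near $t = \infty$, there is a basis of single-valued,
    holomorphic functions that vanish at $\infty$ to orders $m$ and $3m$.

    \item\label{il:root} Near a point $\varepsilon \in \Sigma$, there is a basis
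    $Q_1 = \varphi_1(t)$ and $Q_2 = u \cdot \varphi_2(t)$, where $u^6 = t -
    \varepsilon$ and where $\varphi_1, \varphi_2$ are holomorphic.
  \end{enumerate}
  The solutions thus form a rank-two local system $\bS$ of holomorphic functions
  on all of $\bP^1 \setminus \Sigma$.  By Lemma~\ref{lem:lattice}, it contains a
  local system of lattices, again denoted by $\Lambda$.
\end{setnot}

\begin{construction}[The torus bundle and its one-form]\label{cons:theta}
  Let $\sV^\circ \to \bP^1 \setminus \Sigma$ be the holomorphic vector bundle
  with sheaf of sections $\sO \otimes_{\bC} \bS$.  The quotient
  \[
    \sT := \sV^\circ / \Lambda \longrightarrow \bP^1 \setminus \Sigma
  \]
  is a holomorphically locally trivial bundle of two-dimensional compact complex
  tori.  A local basis $y_1, y_2$ of $\bS$ determines linear coordinates $w_1,
  w_2$ on the fibres of $\sV^\circ$.  Since $y_1$ and $y_2$ are also functions of
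  $t$, we can set
  \[
    \theta := y_1(t) \, dw_1 + y_2(t) \, dw_2.
  \]
  Two local bases differ by a constant matrix, and the coordinates change by its
  inverse transpose.  So $\theta$ does not depend on the basis.  Sections of
  $\Lambda$ have constant coordinates, so $\theta$ descends to a holomorphic
  one-form on $\sT$.  Its restriction to a general fibre is not zero.
\end{construction}

\section{The counterexample, proof of Theorem~\ref*{thm:ex}}

Maintain Setting~\ref{set:pull} and Construction~\ref{cons:theta} throughout this
section.  We write $T$ for the fibre of $\sT$ in any local trivialization.

\subsection*{Step 1: Compactification}

Let $\varepsilon \in \Sigma$, and let $\Delta$ be a small disc with coordinate
$u$, mapped to the $t$-line by $t = \varepsilon + u^6$.  The basis $Q_1, Q_2$ of
\ref{il:root} identifies the pull-back of $\sT$ to $\Delta \setminus \{0\}$ with
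the product $(\Delta \setminus \{0\}) \times T$.  The deck group $\mu_6$ is
generated by
\begin{equation}\tag{$*$}\label{eq:deck}
  (u, w_1, w_2) \mapsto (\zeta u, \, w_1, \, \zeta^{-1} w_2).
\end{equation}
This action extends to $\Delta \times T$.  Gluing the quotients $N_\varepsilon :=
(\Delta \times T)/\mu_6$ to $\sT$, we obtain a normal complex space
$\overline{\sT}$ with a proper map to $\bP^1$.

Next, we change the gluing along the fibre over $t = 0$.  This is needed only for
\ref{il:ex-4}.  Over the unit disc $D$, the basis $P_1, P_2$ of \ref{il:zero}
gives coordinates $(t, w_1, w_2)$ on $\sT$.  Remove the fibre over $0$ from
$\overline{\sT}$ and glue in a new copy of $D \times T$, with coordinates $(t,
w_1', w_2')$, using the fibrewise translation
\begin{equation}\tag{$**$}\label{eq:twist}
  w_1 = w_1' + \frac1t, \qquad w_2 = w_2' \qquad \text{over } D \setminus \{0\}.
\end{equation}
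The resulting space $X_0$ is again proper over $\bP^1$, and hence compact.  It
has only quotient singularities, and these lie over $\Sigma$.

Let $X \to X_0$ be a resolution that is an isomorphism over the smooth locus.
Write $p : X \to \bP^1$ for the projection and set $X^\circ := p^{-1}(\bP^1
\setminus \Sigma)$.  We show that $X$ has all the properties listed in
Theorem~\ref{thm:ex}.

\subsection*{Step 2: Holomorphic one-forms}

\begin{claim}\label{claim:forms}
  The $m$ forms
  \[
    \sigma_0 := \theta + \frac{dt}{t^2}
    \qquad\text{and}\qquad
    \sigma_j := t^j \cdot \theta, \quad 2 \leq j \leq m,
  \]
  extend to linearly independent holomorphic one-forms on $X$.  Moreover,
  $\sigma_0 \wedge \sigma_2 \neq 0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:forms}]
  The forms are holomorphic away from the fibres over $\{0, \infty\} \cup
  \Sigma$.  We check these fibres in turn.

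  Over $t = 0$, Equation~\eqref{eq:twist} gives
  \[
    \theta = P_1 \, dw_1' + P_2 \, dw_2' - P_1 \, \frac{dt}{t^2}.
  \]
  The forms $\sigma_j$ with $j \geq 2$ are thus holomorphic there.  So is
  $\sigma_0$, because $P_1 = 1 + O(t^{6m})$.

  Over $t = \infty$, the coefficients of $\theta$ vanish to order at least $m$,
  by \ref{il:inf}.  So $t^j \cdot \theta$ is holomorphic for all $j \leq m$.  The
  form $dt/t^2$ is holomorphic at infinity as well.

  Over $\varepsilon \in \Sigma$, the pull-back of $\theta$ equals
  \[
    \varphi_1(\varepsilon + u^6) \, dw_1 + u \, \varphi_2(\varepsilon + u^6) \, dw_2.
  \]
  This form is holomorphic on $\Delta \times T$ and invariant under
  \eqref{eq:deck}.  The same then holds for all the $\sigma_j$.  If a finite group
  acts on a manifold, every invariant holomorphic form induces a holomorphic form
  on any resolution of the quotient, \cite[\S 1]{Ste77}.  So the $\sigma_j$ are
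  holomorphic on $X$.

  The restriction of a linear combination $\sum c_j \sigma_j$ to a general fibre
  equals that of $(\sum c_j t^j) \cdot \theta$.  This proves linear independence.
  Finally, $\sigma_0 \wedge \sigma_2 = dt \wedge \theta \neq 0$.
\end{proof}

Claim~\ref{claim:forms} establishes \ref{il:ex-1}.

\subsection*{Step 3: Entire curves}

\begin{claim}\label{claim:dom}
  There is a holomorphic map $\Phi : \bC \times \bC^2 \to X_0$ that commutes with
  the projections to the $t$-line.  For every $t \in \bC \setminus \Sigma$, it
  restricts to the universal covering of the fibre over $t$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:dom}]
  Near a point $\varepsilon \in \Sigma$, the sections $1 \otimes Q_1$ and $u^5
  \otimes Q_2$ of $\sV^\circ$ are single-valued and form a frame on the punctured
  disc.  Use these frames to extend $\sV^\circ|_{\bC \setminus \Sigma}$ to a
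  vector bundle $\sV$ on $\bC$.  If $z_1, z_2$ are the fibre coordinates given by
  such a frame, then the quotient map $\sV^\circ \to \sT$ is induced by
  \[
    \Delta \times \bC^2 \to \Delta \times T, \qquad
    (u, z_1, z_2) \mapsto (u, \, z_1, \, u^5 z_2).
  \]
  This map is holomorphic.  Since $\zeta^5 = \zeta^{-1}$, it is equivariant for
  the action $u \mapsto \zeta u$ on the source and the action \eqref{eq:deck} on
  the target.  Passing to quotients, we see that $\sV^\circ \to \sT$ extends to a
  holomorphic map $E : \sV \to \overline{\sT}$.

  Every holomorphic vector bundle on $\bC$ is trivial.  Fix an isomorphism $\sV
  \cong \bC \times \bC^2$.  Choose a meromorphic section $v$ of $\sV$ that is
  holomorphic on $\bC \setminus \{0\}$ and such that $v - t^{-1} \otimes P_1$ is
  holomorphic at $0$.  For $t \neq 0$, where $X_0$ and $\overline{\sT}$ agree,
  set
  \[
    \Phi(t, z) := E \bigl( t, \, z + v(t) \bigr).
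  \]
  By \eqref{eq:twist}, the coordinates $w_1', w_2'$ of $z + v(t)$ are holomorphic
  at $t = 0$.  So $\Phi$ extends to $\bC \times \bC^2$ and has the required
  properties.
\end{proof}

The map $\Phi$ induces a dominant meromorphic map $\bC^3 \dashrightarrow X$.  By
Weierstrass interpolation, there is a holomorphic map $h : \bC \to \bC^3$ such
that $h(\bN)$ is dense in $\bC^3$.  By Claim~\ref{claim:dom}, the image of $\Phi
\circ h$ contains a dense subset of $X^\circ$.  This curve lifts to $X$, and the
lift has dense image.  This establishes \ref{il:ex-2}.

\subsection*{Step 4: The fundamental group}

\begin{claim}\label{claim:pi1}
  The manifold $X$ is simply connected.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:pi1}]
  Choose base points over $s = \frac12$.  As $X^\circ$ is Zariski open in the
  manifold $X$, the map $\pi_1(X^\circ) \to \pi_1(X)$ is surjective.  Let $K$ be
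  its kernel.  The torus bundle $X^\circ$ gives an exact sequence
  \[
    \Lambda \to \pi_1(X^\circ) \to \pi_1(\bP^1 \setminus \Sigma) \to 1,
  \]
  in which conjugation on the image of $\Lambda$ is induced by the monodromy of
  $\bS$.

  The section $t \mapsto \Phi(t, 0)$ lifts to a section of $p$ over $\bC$.  So
  $K$ contains a lift of a small loop around every point of $\Sigma$.  These
  loops generate $\pi_1(\bP^1 \setminus \Sigma)$ as a normal subgroup, and $K$
  therefore maps onto that group.  It follows that $\pi_1(X)$ is a quotient of
  $\Lambda$, and that $(\gamma - 1) \Lambda$ maps to zero for every monodromy
  transformation $\gamma$ of $\bS$.

  The loops in the $s$-line that define $\gamma_1$ and $\gamma_0 \gamma_1
  \gamma_0^{-1}$ have winding number zero around the origin.  They lift to closed
  loops in the $t$-line, so both transformations belong to the monodromy group of
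  $\bS$.  Since $\zeta - 1$ is a unit, Lemma~\ref{lem:lattice} gives
  \[
    (\gamma_1 - 1) \Lambda = \bZ[\zeta] \cdot v_1
    \qquad\text{and}\qquad
    (\gamma_0 \gamma_1 \gamma_0^{-1} - 1) \Lambda = \bZ[\zeta] \cdot (v_0 + v_1).
  \]
  These two subgroups generate $\Lambda$.
\end{proof}

Claim~\ref{claim:pi1} establishes \ref{il:ex-3}.

\subsection*{Step 5: End of proof}

It remains to prove \ref{il:ex-4}.  We know that $h^{1,0}(X) \geq m > 3$ and that
$X$ has a Zariski dense entire curve.  By Theorem~\ref{thm:pos}, the holomorphic
one-forms span the cotangent space at no point, and $a(X) \leq 1$.  On the other
hand, $\sigma_0 \wedge \sigma_2 \neq 0$, and $t$ is a non-constant meromorphic
function on $X$.  So the forms span a hyperplane at the general point, and $a(X)
= 1$.  This finishes the proof of Theorem~\ref{thm:ex}. \qed

\end{document}
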